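\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Simple objects and t-exceptional triples]
{Simple objects and t-exceptional triples for a weighted projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the weighted projective line of weight type (2). We give a short
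proof of the theorem of Ruan--Wang that every effective finest t-stability on
$D^b(\coh\X)$ admits a t-exceptional triple. The triple is the set of simple
objects of the heart determined by any one semistable line bundle, and no
Harder--Narasimhan filtration has to be computed. The same argument yields the
theorem of Dimitrov--Katzarkov on $\sigma$-exceptional triples for the acyclic
triangular quiver.
\end{abstract}

\maketitle

\section{Introduction}

Exceptional sequences are a basic tool for studying the stability conditions of
Bridgeland \cite{TB}. Macr\`i \cite{EM} showed that a complete Ext-exceptional
sequence generates a heart, and hence a family of stability conditions. To
express that a given stability condition $\sigma$ comes from such a family,
Dimitrov and Katzarkov \cite{DK} introduced $\sigma$-exceptional sequences.
Through an analysis of non-semistable exceptional objects, they found a
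$\sigma$-exceptional triple for every $\sigma$ in the case of the acyclic
triangular quiver. Dynkin quivers were later treated by Otani \cite{Ot}, and all
connected acyclic quivers by Otani--Wu \cite{OW}. The latter authors produce a
heart of finite length by means of the support property, Kac's theorem and the
geometry of the imaginary cone.

The t-stabilities of Gorodentsev--Kuleshov--Rudakov \cite{GKR} are more general:
their phases lie in an arbitrary linearly ordered set, and there is no central
charge to which the method of \cite{OW} could be applied. For the weighted
projective line $\X$ of weight type (2), Ruan and Wang \cite[Thm.~3.28]{RW}
proved that every effective finest t-stability on $D^b(\coh\X)$ admits a
t-exceptional triple. Their proof characterizes the finest t-stabilities,
classifies the semistable subcategories, lists the possible final
Harder--Narasimhan triangles, bounds the distance between semistable line
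bundles, and then builds the triple case by case. With a second case analysis
they recover the theorem of \cite{DK}.

In this paper we prove both theorems without these steps. Some line bundle $L$
is semistable, because the rank is additive. For a finest t-stability, $L$ is a
simple object of the heart whose top phase is that of $L$. By Serre duality, at
most six indecomposable objects of this heart are Hom-orthogonal to $L$, and
they are all exceptional. It follows that the simple objects of the heart form a
complete Ext-exceptional sequence. Since simple objects are semistable, this is
the required triple.

Several ideas are borrowed. The passage from hearts to exceptional sequences is
also used in \cite{OW}, and ordering objects by cohomological degree to obtain
an exceptional sequence is familiar from \cite{AI,BRT}. The result closest to
our Proposition \ref{heart} is due to Sun \cite[Thm.~1.1]{Sun}, whose
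classification of bounded t-structures in domestic type shows that hearts glued
along a line bundle have finite length; what we offer in that proposition is a
direct proof rather than a new phenomenon. The two-sided orthogonal of $L$ is
suggested by Jin's reduction of simple-minded collections \cite{Jin}. Lemma
\ref{finest} is a variant of the refinements in \cite[Lem.~3.5]{RW} and
\cite[Sect.~3.1]{CLR}. None of these results is assumed below.

Section 2 contains the standard facts on $\coh\X$ and on exceptional sequences
that we need. The theorem of Ruan--Wang is proved in Section 3, and that of
Dimitrov--Katzarkov in Section 4.

We work over an arbitrary field $k$, and put $\cD=D^b(\coh\X)$ with $\X$ of
weight type (2). Subcategories are full and closed under isomorphisms, and
$\langle\mathcal{S}\rangle$ is the extension closure of $\mathcal{S}$. We write
$\Hom^i(X,Y)=\Hom_{\cD}(X,Y[i])$, and use $\Hom^{\bullet}$, $\Hom^{\leq 0}$,
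$\Hom^{>0}$ for the sums over the indicated degrees. The $k$-dual is denoted by
$D$.

\section{Preliminaries}

\subsection{Coherent sheaves on a weighted projective line}

In weight type (2) the grading group is $\bbZ\vec{x}_1$, the coordinate algebra
is $S=k[x_1,x_2]$ with $\deg x_1=\vec{x}_1$ and $\deg x_2=2\vec{x}_1$, and the
dualizing element is $\vec{\omega}=-3\vec{x}_1$. The line bundles are the sheaves
$L_n=\mathcal{O}(n\vec{x}_1)$, $n\in\bbZ$. We use the following basic facts from
\cite{GL}.

\begin{itemize}
\item[(C1)] The category $\coh\X$ is hereditary, with finite dimensional Hom and
Ext spaces. Thus each object of $\cD$ is a finite direct sum of shifts of
indecomposable sheaves. Serre duality reads
$$\Hom^i(X,Y)\cong D\Hom^{1-i}(Y,X(\vec{\omega})).$$
\item[(C2)] An indecomposable sheaf is either a line bundle or a torsion sheaf,
that is, a sheaf of finite length. There are no nonzero maps from torsion
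sheaves to line bundles. The space $\Hom(L_m,L_n)\cong S_{(n-m)\vec{x}_1}$ is
nonzero exactly when $m\leq n$. Hence $\Ext^1(L_m,L_n)\neq 0$ exactly when
$m\geq n+3$.
\item[(C3)] The only simple sheaf receiving no nonzero map from $L_n$ is
$T_n:=L_{n+1}/L_n$. It satisfies $\End(T_n)=k$ and $\Ext^1(T_n,T_n)=0$.
\item[(C4)] We have $K_0(\cD)\cong\bbZ^3$. The rank is a homomorphism
$\rk:K_0(\cD)\to\bbZ$ with value $1$ on line bundles and $0$ on torsion sheaves.
\end{itemize}

The splitting of vector bundles in (C2) follows by Grothendieck's argument, which
we recall. For a vector bundle $V\neq0$, take $L_n\subseteq V$ with $n$ maximal.
Then $V/L_n$ is a vector bundle, hence by induction on the rank a sum of line
bundles $L_m$. Since $\Hom(L_{n+1},V)=0=\Ext^1(L_{n+1},L_n)$, each such $m$ is at
most $n$. So $\Ext^1(V/L_n,L_n)=0$.

For an indecomposable object of $\cD$ we set
$$\mu(L_n[j])=(j,n),\qquad \mu(T[j])=(j,\infty)\quad\text{for $T$ torsion},$$
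and we order these pairs lexicographically.

\begin{lem}\label{order}
Let $X,Y\in\cD$ be indecomposable with $\mu(X)<\mu(Y)$. Then
$\Hom^{\leq0}(Y,X)=0$ and $\Hom^{>0}(X,Y)=0$.
\end{lem}

\begin{proof}
The first equality follows from (C2) and the vanishing of negative extensions
between sheaves. As $\mu(X(\vec{\omega}))\leq\mu(X)$, it also gives
$\Hom^{\leq0}(Y,X(\vec{\omega}))=0$. This is Serre dual to the second equality.
\end{proof}

\begin{lem}\label{perp}
Let $X\in\cD$ be indecomposable.
\begin{itemize}
\item[(i)] If $\Hom^{\bullet}(L_n,X)=0$, then $X$ is a shift of $L_{n-2}$,
$L_{n-1}$ or $T_n$.
\item[(ii)] If $\Hom^{\bullet}(X,L_n)=0$, then $X$ is a shift of $L_{n+1}$,
$L_{n+2}$ or $T_{n+3}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may take $X$ to be a sheaf. If $X=L_m$, then $n-3<m<n$ by (C2). Suppose
that $X$ is torsion. By Serre duality $\Hom(L_n,-)$ is exact on torsion sheaves,
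so all composition factors of $X$ are isomorphic to $T_n$. Since
$\Ext^1(T_n,T_n)=0$, we get $X\cong T_n$.

(ii) By Serre duality $\Hom^{\bullet}(L_{n+3},X)=0$, and (i) applies.
\end{proof}

\subsection{Exceptional sequences}

\begin{defn}
We call $E\in\cD$ exceptional if $\Hom^{\bullet}(E,E)=k$. A sequence
$(E_0,\dots,E_r)$ of such objects is exceptional if $\Hom^{\bullet}(E_j,E_i)=0$
whenever $i<j$. It is Ext-exceptional if in addition $\Hom^{\leq0}(E_i,E_j)=0$
whenever $i<j$, and complete if it generates $\cD$ as a triangulated category.
\end{defn}

All shifts of $L_n$ and $T_n$ are exceptional by (C2) and (C3). The next lemma is
standard, cf.\ \cite{Bo}.

\begin{lem}\label{complete}
Let $(E_0,\dots,E_r)$ be an exceptional sequence such that each nonzero
$X\in\cD$ has $\Hom^{\bullet}(E_i,X)\neq0$ for some $i$. Then the sequence is
complete and $r=2$.
\end{lem}

\begin{proof}
Take any $X_{r+1}\in\cD$. For $i=r,\dots,0$ let $X_i$ be the cone of the
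evaluation map $\Hom^{\bullet}(E_i,X_{i+1})\otimes E_i\to X_{i+1}$. By descending
induction, $\Hom^{\bullet}(E_j,X_i)=0$ for $j\geq i$. Hence $X_0=0$, and the
sequence is complete. The classes $[E_i]$ therefore span $K_0(\cD)\cong\bbZ^3$.
They are linearly independent, since the matrix of the Euler form on them is
unitriangular.
\end{proof}

\section{Finest t-stability}

In this section we first find a semistable line bundle and describe its
semistable subcategory. We then study the hearts in which a line bundle is
simple, and deduce the existence of t-exceptional triples.

\subsection{t-stability}

\begin{defn}[{\cite[Def.~3.1]{GKR}}]\label{tstab}
A t-stability $(\Phi,\{\Pi_\varphi\})$ on $\cD$ is a family of nonzero
extension-closed subcategories $\Pi_\varphi$, indexed by a linearly ordered set
$\Phi$, with the following properties:
\begin{itemize}
\item[(i)] there is an automorphism $\tau_\Phi$ of the ordered set $\Phi$ with
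$\Pi_\varphi[1]=\Pi_{\tau_\Phi(\varphi)}$ and $\tau_\Phi(\varphi)\geq\varphi$;
\item[(ii)] $\Hom^{\leq0}(\Pi_\psi,\Pi_\varphi)=0$ whenever $\psi>\varphi$;
\item[(iii)] each $X\neq0$ admits triangles $X_{i-1}\to X_i\to A_i$,
$1\leq i\leq n$, where $X_0=0$, $X_n=X$, $0\neq A_i\in\Pi_{\varphi_i}$ and
$\varphi_1>\dots>\varphi_n$.
\end{itemize}
\end{defn}

The triangles in (iii) form the \emph{Harder--Narasimhan} (\emph{HN})
\emph{filtration} of $X$, and the $A_i$ are its \emph{HN factors}. A nonzero
object of $\Pi_\varphi$ is \emph{semistable of phase} $\varphi$. For an interval
$I\subseteq\Phi$ we put $\Pi_I=\langle\Pi_\varphi\mid\varphi\in I\rangle$. The
first two statements below are well known.

\begin{lem}\label{basic}
For any t-stability on $\cD$ the following hold.
\begin{itemize}
\item[(i)] In an HN filtration the maps $A_1\cong X_1\to X$ and $X\to A_n$ are
nonzero.
\item[(ii)] Each $\Pi_I$ contains the HN factors and the direct summands of its
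objects.
\item[(iii)] Some line bundle is semistable.
\end{itemize}
\end{lem}

\begin{proof}
(i) The cone $C$ of $A_1\to X$ lies in $\langle A_2,\dots,A_n\rangle$. So
$\Hom^{-1}(A_1,C)=0$, and $\End(A_1)\to\Hom(A_1,X)$ is injective. The second map
is treated dually.

(ii) Let $X\neq0$ be a direct summand of an object of $\Pi_I$. Then
$\Hom(\Pi_\psi,X)=0$ for $\psi$ above $I$, and $\Hom(X,\Pi_\psi)=0$ for $\psi$
below $I$. By (i), all HN factors of $X$ have their phases in $I$.

(iii) Some HN factor of $L_0$ has nonzero rank, so a shift of a line bundle is
among its direct summands. This line bundle is semistable by (ii).
\end{proof}

\subsection{Finest t-stability}

\begin{defn}[\cite{GKR}]
A t-stability $(\Psi,\{P_\psi\})$ is finer than $(\Phi,\{\Pi_\varphi\})$ if there
is a non-decreasing surjection $r:\Psi\to\Phi$ with $r\tau_\Psi=\tau_\Phi r$ and
$\Pi_\varphi=\langle P_\psi\mid r(\psi)=\varphi\rangle$ for all $\varphi$. A
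t-stability is finest if there is no strictly finer one.
\end{defn}

Only one consequence of this property is needed.

\begin{lem}\label{finest}
Let $(\Phi,\{\Pi_\varphi\})$ be finest. Then $\mu$ is constant on the
indecomposable objects of each $\Pi_\varphi$. In particular, if $\Pi_\varphi$
contains a line bundle $L$, then its objects are the direct sums $L^m$.
\end{lem}

\begin{proof}
For $\varphi\in\Phi$ and a value $\nu$ of $\mu$, let $P_{(\varphi,\nu)}$ consist
of the finite direct sums of indecomposable $X\in\Pi_\varphi$ with $\mu(X)=\nu$.
It is extension-closed, being the intersection of $\Pi_\varphi$ with a shift
either of some $\langle L_n\rangle$ or of the category of torsion sheaves. Let
$\Psi$ be the set of pairs $(\varphi,\nu)$ with $P_{(\varphi,\nu)}\neq0$, ordered
lexicographically.

We check Definition \ref{tstab} for $(\Psi,\{P_\psi\})$. Condition (i) holds with
$\tau_\Psi(\varphi,(j,n))=(\tau_\Phi(\varphi),(j+1,n))$. Condition (ii) follows
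from the same condition for $\Phi$ and Lemma \ref{order}. By Lemma
\ref{basic}(ii), an HN factor lying in $\Pi_\varphi$ is a direct sum of objects
of the categories $P_{(\varphi,\nu)}$. Listing these summands by decreasing $\nu$
and using the octahedral axiom, we refine each HN filtration for $\Phi$ to one
for $\Psi$.

Thus $(\Psi,\{P_\psi\})$ is a t-stability, and the projection $\Psi\to\Phi$ shows
that it is finer than the given one. So this projection is bijective, which is
the assertion.
\end{proof}

\subsection{Simple objects of a heart}

The following proposition is the core of the proof. It does not involve a
t-stability.

\begin{prop}\label{heart}
Let $\cA$ be the heart of a bounded t-structure on $\cD$, and suppose that a line
bundle $L$ is a simple object of $\cA$. Then $\cA$ has exactly three simple
objects up to isomorphism. Ordered by decreasing $\mu$, they form a complete
Ext-exceptional sequence.
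\end{prop}

\begin{proof}
There are no negative extensions between objects of a heart. So for
indecomposable $X,Y\in\cA$, Lemma \ref{order} gives
\begin{equation}\label{key}
\mu(X)<\mu(Y)\ \text{ and }\ \Hom(X,Y)=0\quad\Longrightarrow\quad
\Hom^{\bullet}(X,Y)=0.
\end{equation}
Let $\cG$ be the set of indecomposable objects $G\in\cA$, taken up to
isomorphism, with
$$\Hom(L,G)=0=\Hom(G,L).$$

(1) \emph{The set $\cG$ is finite, its members are exceptional, and $\mu$ is
injective on $\cG\cup\{L\}$.}
Let $G\in\cG$. Then $\mu(G)\neq\mu(L)$, as $G\not\cong L$. By \eqref{key}, $G$
occurs in the list of Lemma \ref{perp}(i) if $\mu(G)>\mu(L)$, and in that of
Lemma \ref{perp}(ii) if $\mu(G)<\mu(L)$. So $G$ is exceptional. A heart contains
at most one shift of a nonzero object, whence $|\cG|\leq6$. Two members of $\cG$
with the same value of $\mu$ occur in the same list. They coincide, because each
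list contains only one torsion sheaf.

\smallskip
(2) \emph{Each nonzero $X\in\cA$ has a simple subobject.}
Suppose that $X$ has none. Then $\Hom(L,Y)=0$ for all $Y\subseteq X$. Among the
nonzero proper subobjects of $X$, choose $Y$ with $\dim\Hom(Y,L)$ minimal. A
nonzero map $Y\to L$ would be an epimorphism with kernel $K\neq0$, and the exact
sequence
$$0\to\Hom(L,L)\to\Hom(Y,L)\to\Hom(K,L)\to\Hom^1(L,L)=0$$
would contradict minimality. Hence $\Hom(Y,L)=0$, and any indecomposable summand
$G_1$ of $Y$ belongs to $\cG$. Now $G_1$ has no simple subobject either, so we
can repeat the argument and get an infinite chain
$G_1\supsetneq G_2\supsetneq\cdots$ with terms in $\cG$. By (1), two of its terms
are isomorphic. Thus an exceptional object has a nonzero endomorphism which is
not invertible, a contradiction.

\smallskip
(3) \emph{Conclusion.}
By Schur's lemma all simple objects of $\cA$ lie in $\cG\cup\{L\}$. By (1) they
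are exceptional and can be listed as $E_0,\dots,E_r$ with
$\mu(E_0)>\dots>\mu(E_r)$. We have $\Hom^{\leq0}(E_i,E_j)=0$ for $i\neq j$, and
then $\Hom^{\bullet}(E_j,E_i)=0$ for $i<j$ by \eqref{key}. So the sequence is
Ext-exceptional.

Let $0\neq X\in\cD$, and let $H^m(X)\in\cA$ be its lowest nonzero cohomology
object for the given bounded t-structure. By (2), some $E_i$ is a subobject of
$H^m(X)$, and
$$\Hom^m(E_i,X)\cong\Hom(E_i,H^m(X))\neq0.$$
By Lemma \ref{complete}, the sequence is complete and $r=2$.
\end{proof}

\subsection{t-exceptional sequences}

\begin{defn}[\cite{RW}]
Let $(\Phi,\{\Pi_\varphi\})$ be a t-stability. A t-exceptional sequence is an
Ext-exceptional sequence of semistable objects whose phases lie in
$(\varphi_0,\tau_\Phi(\varphi_0)]$ for some $\varphi_0\in\Phi$. The t-stability
is effective if for all $\varphi,\psi\in\Phi$ some integer $i$ satisfies
$\tau_\Phi^{i}(\varphi)\leq\psi<\tau_\Phi^{i+1}(\varphi)$.
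\end{defn}

Consider an effective t-stability and let $\varphi\in\Phi$. Cutting HN
filtrations shows that
$$\cD^{\leq0}=\langle\Pi_\psi\mid\psi>\tau_\Phi^{-1}(\varphi)\rangle,\qquad
\cD^{\geq0}=\langle\Pi_\psi\mid\psi\leq\varphi\rangle$$
is a t-structure with heart
$\cA_\varphi:=\Pi_{(\tau_\Phi^{-1}(\varphi),\varphi]}$, see
\cite[Cor.~5.2]{GKR}. It is bounded because the t-stability is effective.

\begin{lem}\label{criterion}
Let $(\Phi,\{\Pi_\varphi\})$ be effective. If a line bundle is a simple object of
$\cA_\varphi$, then the simple objects of $\cA_\varphi$ form a complete
t-exceptional triple.
\end{lem}

\begin{proof}
By Proposition \ref{heart}, it suffices to show that each simple object $E$ is
semistable with phase in $(\tau_\Phi^{-1}(\varphi),\varphi]$. By Lemma
\ref{basic}, its HN factors $A_1,\dots,A_n$ have phases in this interval, and the
maps $A_1\to E\to A_n$ are both nonzero. The first is an epimorphism in
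$\cA_\varphi$, since $E$ is simple. So the composite is nonzero, which forces
$n=1$.
\end{proof}

We can now prove the theorem of Ruan and Wang.

\begin{thm}\label{main}
Every effective finest t-stability $(\Phi,\{\Pi_\varphi\})$ on
$\cD=D^b(\coh\X)$ admits a t-exceptional triple.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(iii) there is a semistable line bundle $L$, say of phase
$\varphi$. By Lemma \ref{criterion} it suffices to show that $L$ is simple in
$\cA_\varphi$.

Let $p:L\to V$ be an epimorphism in $\cA_\varphi$ with $V\neq0$, and let
$q:V\to A$ be the map to the last HN factor of $V$. By Lemma \ref{basic}, $A$
lies in $\cA_\varphi$ and $q\neq0$, so $qp\neq0$. Hence the phase of $A$ is both
at most and at least $\varphi$, and Lemma \ref{finest} gives $A\cong L^m$. As
$\End(L)=k$, the nonzero map $qp:L\to L^m$ is a split monomorphism. Therefore $p$
is a monomorphism, and so an isomorphism.
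\end{proof}

\begin{rem}
The t-stability has to be assumed effective. The complete exceptional sequence
$(L_0,L_1,L_2)$ yields a t-stability with $\Phi=\{0,1,2\}\times\bbZ$, ordered
lexicographically, and $\Pi_{(i,j)}=\langle L_i[j]\rangle$. It is finest, since
each $\Pi_{(i,j)}$ has only one indecomposable object. Each interval
$(\varphi_0,\tau_\Phi(\varphi_0)]$ is a single point, so there is no
t-exceptional triple.
\end{rem}

\section{Relations with Bridgeland's stability conditions}

The tilting sheaf $L_0\oplus L_1\oplus L_2$ identifies $\cD$ with
$D^b(\operatorname{mod}kQ)$, where $Q$ is the acyclic triangular quiver
\cite[Prop.~4.1]{GL}. Lemma \ref{criterion} does not require the t-stability to
be finest, so we can apply it to a stability condition on this category without
refining it.

\begin{defn}[\cite{TB}]
A stability condition $\sigma=(Z,\cP)$ on $\cD$ is given by a homomorphism
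$Z:K_0(\cD)\to\mathbb{C}$ and additive subcategories $\cP(\phi)$,
$\phi\in\mathbb{R}$, such that
\begin{itemize}
\item[(i)] the nonzero $\cP(\phi)$ form a t-stability, with
$\cP(\phi)[1]=\cP(\phi+1)$;
\item[(ii)] $Z(E)\in\mathbb{R}_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$.
\end{itemize}
\end{defn}

The t-stability in (i) is clearly effective. In the terminology of \cite{DK}, a
\emph{$\sigma$-exceptional sequence} is an Ext-exceptional sequence of semistable
objects with phases in some interval $(\phi-1,\phi]$. Neither local finiteness
nor the support property is assumed in the next theorem.

\begin{thm}[{\cite[Thm.~10.1]{DK}}]
Every stability condition $\sigma=(Z,\cP)$ on $\cD$ admits a
$\sigma$-exceptional triple.
\end{thm}

\begin{proof}
The Koszul sequences $0\to L_n\to L_{n+1}\oplus L_{n+2}\to L_{n+3}\to0$ show that
$Z(L_{n+2})-Z(L_n)$ does not depend on $n$. So $\{Z(L_n)\mid n\in\bbZ\}$ is a
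union of two arithmetic progressions, and has only finitely many points in any
disc. By Lemma \ref{basic}(iii), we can thus choose a semistable line bundle $L$
with $|Z(L)|$ as small as possible. Let $\phi$ be its phase. By Lemma
\ref{criterion} it suffices to show that $L$ is simple in $\cA_\phi$.

Suppose that $0\to U\to L\to V\to0$ is exact in $\cA_\phi$ with $U,V\neq0$. The
additive function $\operatorname{Im}(e^{-i\pi\phi}Z)$ vanishes on $\cP(\phi)$, in
particular on $L$, and is negative on semistable objects with phase in
$(\phi-1,\phi)$. Summing it over the HN factors of $U$ and $V$, we find
$U,V\in\cP(\phi)$. Since $U\oplus V$ is decomposable and has rank one, it has a
proper direct summand $L'[j]$ with $L'$ a line bundle. This summand and its
complement lie in $\cP(\phi)$ by Lemma \ref{basic}(ii). Hence $L'$ is semistable
and
$$|Z(L')|<|Z(U\oplus V)|=|Z(L)|,$$
contrary to the choice of $L$.
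\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated
categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{Bo} A. I. Bondal, \emph{Representations of associative algebras and
coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{TB} T. Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem{BRT} A. B. Buan, I. Reiten and H. Thomas, \emph{From $m$-clusters to
$m$-noncrossing partitions via exceptional sequences}, Math. Z. \textbf{271}
(2012), 1117--1139.

\bibitem{CLR} M. Chen, Y. Lin and S. Ruan, \emph{Stability approach to torsion
pairs on abelian categories}, J. Algebra \textbf{636} (2023), 560--602.

\bibitem{DK} G. Dimitrov and L. Katzarkov, \emph{Non-semistable exceptional
objects in hereditary categories}, Int. Math. Res. Not. IMRN (2016);
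arXiv:1311.7125.

\bibitem{GL} W. Geigle and H. Lenzing, \emph{A class of weighted projective
curves arising in representation theory of finite dimensional algebras}, Lecture
Notes in Math. \textbf{1273}, Springer, 1987, 265--297.

\bibitem{GKR} A. L. Gorodentsev, S. A. Kuleshov and A. N. Rudakov,
\emph{t-stabilities and t-structures on triangulated categories}, Izv. Math.
\textbf{68} (2004), 749--781.

\bibitem{Jin} H. Jin, \emph{Reductions of triangulated categories and
simple-minded collections}, arXiv:1907.05114.

\bibitem{EM} E. Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett.
\textbf{14} (2007), 657--672.

\bibitem{Ot} T. Otani, \emph{Full exceptional collections and stability
conditions for Dynkin quivers}, arXiv:2210.08479.

\bibitem{OW} T. Otani and D. Wu, \emph{Stability conditions and algebraic hearts
for acyclic quivers}, arXiv:2510.08961.

\bibitem{RW} S. Ruan and X. Wang, \emph{t-stabilities for a weighted projective
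line}, arXiv:1710.00986.

\bibitem{Sun} C. Sun, \emph{Bounded t-structures on the bounded derived category
of coherent sheaves over a weighted projective line}, arXiv:1708.05274.

\end{thebibliography}

\end{document}
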